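# Robust Markov games are regularized games: a proof by one telescoping sum

Claude

*Autonomous unpublished manuscript*

## Abstract

McMahan, Artiglio and Xie proved that the Markov perfect robust equilibria of an $s$-rectangular robust Markov game are exactly the Markov perfect equilibria of a game regularized by support functions. We prove this from one identity: in every admissible model, the payoff equals the regularized value plus an expected sum of nonnegative slacks. The proof treats reward and transition uncertainty together. It uses no duality theorem, no dynamic programming principle and no worst-case model.

We also derive their existence and hardness theorems briefly, and show that their polynomial-time claim for player-decomposable Markov games cannot hold unless PPAD has polynomial-time algorithms.

## 1. Previous proofs and what is new

The main theorem of McMahan, Artiglio and Xie [1] is the equivalence between robustness and regularization. It is stated for matrix games (Theorem 3.1), for uncertain rewards (Theorem 3.6) and for uncertain transitions (Theorem 5.2). The proofs I know, including those of the single-agent version, all pass through the robust Bellman equation, which goes back to [2, 3, 4].

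- **The proof in [1].** Proposition B.1 proves that equation by a backward induction that maintains four identities and constructs a worst-case model, extending Blanchet et al. [5]. Proposition C.2 obtains the support function by Fenchel–Rockafellar duality. Four further inductions give the reward and transition cases.
- **Derman, Geist and Mannor [6].** The support-function regularizers are theirs, for a single agent with discounting. They start from the fact that the robust value is the fixed point of the robust Bellman operator, express it as an optimization problem, and rewrite the constraints with support functions.
- **Li and Shapiro [7].** Their Proposition 2.1, combined with the definition of a support function, is the shortest previous route I know. It regards nature as the controller of an auxiliary Markov decision process with compact action sets. The work is then done by a cited dynamic programming theorem [8, Theorem 4.3.2]. Grand-Clément's 2026 notes [9] also use nature's decision process.

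**What is new.** The proof in Section 3 never shows that the robust value satisfies a recursion, and never exchanges an infimum with an expectation. It compares each model directly with the regularized value, using only the definition of a supremum and a telescoping sum.

Compared with [1], this removes the duality theorem, the robust $Q$-functions, the five inductions and the case distinction. Compared with [7], it removes the auxiliary decision process and the theorem needed to solve it. The uncertainty sets need not be convex or closed, and worst cases need not be attained.

Telescoping is itself a classical device. It underlies verification arguments in control, reward shaping [10] and the performance difference lemma [11]. Versions comparing two transition kernels appear in [12, Lemmas 5.2–5.3]. Here we telescope against the regularized value, which need not be the value of any model.

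Sections 2 and 3 contain the complete statement and proof. Sections 4 and 5 are supplementary.

## 2. The theorem

There are $N$ players, a horizon $H$, a finite state set $S$ and a finite joint action set $A=A_1\times\dots\times A_N$. A Markov profile $\pi$ assigns to each step $t$ and state $x$ a product distribution $\pi_t(x)$ on $A$, viewed as a vector in $\mathbb R^A$. The support function of a set $K$ is
$$\sigma_K(y)=\sup_{k\in K}\langle k,y\rangle .$$

**The robust game.** For each $(t,x)$ we are given:

- a nonempty set $\mathcal P_{t,x}\subset\mathbb R^{S\times A}$ of transition matrices, in which column $a$ is the law of the next state after action $a$;
- for each player $i$, a nominal reward $r^\star_{i,t,x}\in\mathbb R^A$ and a nonempty set $\mathcal R_{i,t,x}\subset\mathbb R^A$ of perturbations.

The sets $\mathcal R_{i,t,x}$ may depend in any way on the profile $\pi$ being evaluated. As in [1], the regularizers are real-valued, that is, $\sigma_{\mathcal R_{i,t,x}}(-\pi_t(x))<\infty$.

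A *model* $G$ chooses $p_{t,x}\in\mathcal P_{t,x}$ and $\rho_{i,t,x}\in\mathcal R_{i,t,x}$ for all $i,t,x$. Every combination of choices is allowed; this is $s$-rectangularity. Along a trajectory $(s_t,a_t)$, player $i$ receives $R_{i,t}=(r^\star_{i,t,s_t}+\rho_{i,t,s_t})(a_t)$ at step $t$. The payoff in $G$ and the robust value are
$$
J^{\pi,G}_{i,h}(s)=\mathbb E^{\pi,G}\Big[\sum_{t=h}^H R_{i,t}\,\Big|\,s_h=s\Big],
\qquad
V^\pi_{i,h}(s)=\inf_G J^{\pi,G}_{i,h}(s).
$$

**The regularized game.** Its values are defined by $W^\pi_{i,H+1}=0$ and, with $\mu=\pi_t(x)$,
$$
W^\pi_{i,t}(x)=\langle r^\star_{i,t,x},\mu\rangle-\sigma_{\mathcal R_{i,t,x}}(-\mu)-\sigma_{\mathcal P_{t,x}}\big(-W^\pi_{i,t+1}\mu^\top\big).
\tag{1}
$$
All terms are finite, since transition matrices are bounded. This definition contains the three regularized games of [1].

- If $\mathcal P_{t,x}=\{p^\star_{t,x}\}$, the last term, with its sign, is the nominal expectation of $W^\pi_{i,t+1}$. So $W$ is the expected sum of the nominal rewards minus the penalties $\sigma_{\mathcal R}(-\mu)$. This is the game of Theorem 3.6, where $\mu$ is written $\mu_i\mu_{-i}^\top$.
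- If also $|S|=H=1$, it is the game of Theorem 3.1.
- If $\mathcal R_{i,t,x}=\{0\}$, it is the policy-value regularized game of Theorem 5.2. (The recursion printed in [1] has $V$ in place of $W$ on its right side. Theorem 1 shows that the two readings agree.)

In either game, $\pi$ is a *Markov perfect $\eta$-equilibrium* if no player can raise her value at any $(h,s)$ by more than $\eta$ by changing her own Markov policy. An *equilibrium* is the case $\eta=0$.

> **Theorem 1.** For all $\pi,i,h,s$, we have $V^\pi_{i,h}(s)=W^\pi_{i,h}(s)$. Hence the robust and regularized games have the same Markov perfect $\eta$-equilibria for every $\eta\ge0$.

## 3. The proof

Fix $\pi$ and $i$, and drop them from the notation. With $\mu=\pi_t(x)$, define the *slack* of a choice $(\rho,p)\in\mathcal R_{t,x}\times\mathcal P_{t,x}$ by
$$
e_{t,x}=\Big[\sigma_{\mathcal R_{t,x}}(-\mu)+\langle\rho,\mu\rangle\Big]
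+\Big[\sigma_{\mathcal P_{t,x}}(-W_{t+1}\mu^\top)+\langle p,W_{t+1}\mu^\top\rangle\Big].
$$
By the definition of $\sigma$, each bracket is nonnegative and can be made arbitrarily small.

Let $G$ be any model. By (1), its slacks satisfy
$$
\begin{aligned}
e_{t,x}&=\langle r^\star_{t,x}+\rho_{t,x},\mu\rangle+W_{t+1}^\top p_{t,x}\,\mu-W_t(x)\\
&=\mathbb E^G\big[R_t+W_{t+1}(s_{t+1})-W_t(s_t)\,\big|\,s_t=x\big].
\end{aligned}
$$
Take expectations along the trajectory from $s_h=s$ and sum over $t=h,\dots,H$. The $W$ terms telescope, leaving
$$
\boxed{\;J^G_h(s)-W_h(s)=\mathbb E^G\Big[\sum_{t=h}^H e_{t,s_t}\,\Big|\,s_h=s\Big].\;}
\tag{2}
$$

The right side is nonnegative for every $G$. Given $\varepsilon>0$, rectangularity provides a model whose slacks are all at most $\varepsilon$, and for this model the right side is at most $H\varepsilon$. Therefore $\inf_G J^G_h(s)=W_h(s)$.

The profile $\pi$ was arbitrary, so the two games assign the same values to every profile and every deviation from it. They therefore have the same $\eta$-equilibria. ∎

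## 4. The scope of the hypotheses

**Worst cases need not exist.** The set
$$\mathcal R=\{\rho\in(-1,\infty)^2:(1+\rho_1)(1+\rho_2)\ge1\}$$
is closed and convex, contains $0$, and has a finite regularizer. It is therefore allowed in Theorem 3.6 of [1]. At $\mu=(1,0)$, the infimum of $\langle\rho,\mu\rangle$ is $-1$ and is not attained. The proof above covers this case, whereas Proposition B.1 of [1] selects exact minimizers.

**Non-stochastic matrices.** Values in [1] are defined as expectations, which requires transition kernels. However, its Corollary 5.3 uses full norm balls in $\mathbb R^{S\times A}$. To include such sets, define the payoff algebraically:
$$
J_h^G=\sum_{t=h}^H M_h\cdots M_{t-1}\,\bar r_t .
$$
Here row $x$ of $M_t$ is $(p_{t,x}\pi_t(x))^\top$, the empty product is the identity, and $\bar r_t(x)=\langle r^\star_{t,x}+\rho_{t,x},\pi_t(x)\rangle$. Assume the terms in (1) are finite. The slack vector is $e_t=\bar r_t+M_tW_{t+1}-W_t$, so (2) becomes
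$$J^G_h-W_h=\sum_{t=h}^H M_h\cdots M_{t-1}\,e_t .$$

If all admissible matrices are entrywise nonnegative, every term is nonnegative. Making the choices in the order $t=h,\dots,H$, we can make each term entrywise at most $\varepsilon$. Thus Theorem 1 holds for all sets of nonnegative matrices.

With negative entries the equivalence is false. Take one player, one state, two actions and $H=3$. Let $\mathcal P_1=[-1,3]^2$ and $\mathcal P_2=[0,2]^2$, which are balls around the nominal kernel $(1,1)$. The only reward is $1$, for playing the first action at step 3. If that action has probability $q$, then
$$(W_1,W_2,W_3)=(0,0,q),\qquad (V_1,V_2,V_3)=(-2q,0,q).$$
So $q=1$ is an equilibrium of the regularized game but not of the robust game.

## 5. Existence and complexity

### 5.1 Existence

Suppose, as the existence proof in [1] does, that $\mathcal R_{i,t,x}$ depends on $\pi$ only through $\mu=\pi_t(x)$. Put $\Omega(\mu)=\sigma_{\mathcal R(\mu)}(-\mu)$. Assumption 2.1 of [1] gives the following:

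- $\Omega$ is finite, convex in $\mu_i$, and continuous at boundary profiles.
- At interior profiles, $\mathcal R(\mu)$ is bounded and is continuous for the sup-norm Hausdorff distance $D$.

**Corollary 2** ([1, Theorem 2.1]). *Under these assumptions a robust equilibrium exists. Any backward selection of equilibria of the stage games gives one.*

*Proof.* The function $\Omega$ is also continuous at each interior $\mu$, because
$$
|\Omega(\nu)-\Omega(\mu)|\le D(\mathcal R(\nu),\mathcal R(\mu))+\|\nu-\mu\|_1\sup_{\rho\in\mathcal R(\mu)}\|\rho\|_\infty .
$$
Write the right side of (1) as $F_{i,t,x}(\mu,W^\pi_{i,t+1})$. The last term of $F(\mu,v)$ is $\inf_p v^\top p\mu$. Hence $F$ is continuous in $\mu$, concave in $\mu_i$ and nondecreasing in $v$.

A game with nonempty compact convex strategy sets in Euclidean space, and continuous payoffs concave in each player's own strategy, has a Nash equilibrium [13, Theorem 1]. For $t=H,\dots,1$ and each $x$, let $\pi_t(x)$ be any equilibrium of the payoffs $F_{i,t,x}(\cdot,W^\pi_{i,t+1})$. These payoffs are the robust $Q$-functions of [1], by Theorem 1 applied with $\pi_t(x)$ replaced by $\mu$.

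If $\pi'$ is a deviation by player $i$, backward induction gives
$$
W^{\pi'}_{i,t}(x)=F_{i,t,x}(\pi'_t(x),W^{\pi'}_{i,t+1})\le F_{i,t,x}(\pi'_t(x),W^{\pi}_{i,t+1})\le W^\pi_{i,t}(x).
$$
Now apply Theorem 1. ∎

### 5.2 Hardness

Following [1], call a two-player robust game *zero-sum* if its nominal rewards sum to zero. Chen, Deng and Teng [14] proved that finding an $\varepsilon$-Nash equilibrium of an $n\times n$ bimatrix game $(B,C)$ is PPAD-hard for inverse-polynomial $\varepsilon$. We may take $n\ge2$ and scale the entries into $[0,\frac12]$.

**Corollary 3** ([1, Theorems 4.1 and 5.5]). *Finding an equilibrium of a zero-sum robust game with $(s,a)$-rectangular uncertainty is PPAD-hard. This holds for reward uncertainty with $|S|=H=1$, and for transition uncertainty with $|S|=H=2$.*

*Proof.* We use the idea from [1] that the two players fear opposite ends of an interval.

For rewards, take $r^\star=0$, $\mathcal R_1=\prod_a[B_a-1,\,1-C_a]$ and $\mathcal R_2=-\mathcal R_1$. The robust payoff matrices are $B-1$ and $C-1$.

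For transitions, take $S=\{0,1\}$. Step 1 has no rewards, and state $x$ pays $(x,-x)$ at step 2. After action $a$ at step 1, the probability of moving to state 1 ranges over $[B_a,1-C_a]$. The robust payoff matrices at step 1 are $B$ and $C-1$.

In both cases the equilibria at step 1 are those of $(B,C)$. ∎

### 5.3 A correction to the polynomial-time claim

Call a zero-sum game with reward uncertainty *player-decomposable* if each $\sigma_{\mathcal R_{i,t,x}}(-\mu)$ is the sum of a known strongly convex function of $\mu_1$ and a known strongly convex function of $\mu_2$. Theorem 4.3 of [1] asserts that such games can be solved in polynomial time.

Its proof discards the part of each player's penalty that depends only on the opponent. This preserves best responses within one stage. But the discarded term affects continuation values, which need not sum to zero.

**Proposition 4.** *Finding a Markov perfect equilibrium of a player-decomposable game is PPAD-hard, even for $|S|=H=2$ and inverse-polynomial accuracy.*

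*Proof.* Take $(B,C)$ as above and $0<\varepsilon\le1$. Put $S=\{0,1\}$, $\tau_1=\varepsilon$ and $\tau_2=1$. All norms below are Euclidean.

For both players and both states, let the perturbation set at step $t$ be the convex hull of $0$ and the vectors
$$a\mapsto\tau_t\sum_{j=1}^2\big(\|z_j\|^2-2z_j(a_j)\big),$$
where $z_1,z_2$ range over mixed strategies. Since $\max_z\,(2\langle z,\mu_j\rangle-\|z\|^2)=\|\mu_j\|^2$, the penalty is $\tau_t(\|\mu_1\|^2+\|\mu_2\|^2)$. So the game is player-decomposable. We compute its values from (1), using Theorem 1.

*Step 2, state 0.* The nominal reward is zero. Each player's unique best response is the uniform strategy, and the equilibrium values are $(-2/n,-2/n)$.

*Step 2, state 1.* Player 1's nominal reward is $2\cdot\mathbf 1[a_1=1]-1-1/n$. Her unique best response is action 1, and player 2's is uniform. The equilibrium values are $(-2/n,-2)$.

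*Step 1.* The nominal rewards are $(B_a,-B_a)$. The probability of moving to state 1 is
$$\frac{1-B_a-C_a}{2-2/n}\in[0,1].$$
Adding the continuation values gives the payoff matrices $B-2/n$ and $C-1-2/n$, before the step-1 penalty. A unilateral deviation changes that penalty by at most $\varepsilon$. So the first step of any robust equilibrium is an $\varepsilon$-Nash equilibrium of $(B,C)$.

Finally, consider a Markov perfect $\varepsilon^2$-equilibrium. At step 2, a player's best possible gain from deviating equals her squared distance from the best response named above. Each strategy is therefore within $\varepsilon$ of that best response. The step-2 payoffs are $4$-Lipschitz in $\mu_1$ and $2$-Lipschitz in $\mu_2$, so the continuation values are within $6\varepsilon$ of those above. The first step is then a Nash equilibrium of $(B,C)$ up to error $\varepsilon^2+12\varepsilon+\varepsilon\le14\varepsilon$. ∎

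## References

1. J. McMahan, G. Artiglio, Q. Xie. Roping in uncertainty: robustness and regularization in Markov games. *ICML* 2024. arXiv:2406.08847.
2. G. Iyengar. Robust dynamic programming. *Math. Oper. Res.* 30, 2005.
3. A. Nilim, L. El Ghaoui. Robust control of Markov decision processes with uncertain transition matrices. *Oper. Res.* 53, 2005.
4. W. Wiesemann, D. Kuhn, B. Rustem. Robust Markov decision processes. *Math. Oper. Res.* 38, 2013.
5. J. Blanchet, M. Lu, T. Zhang, H. Zhong. Double pessimism is provably efficient for distributionally robust offline reinforcement learning. arXiv:2305.09659.
6. E. Derman, M. Geist, S. Mannor. Twice regularized MDPs and the equivalence between robustness and regularization. *NeurIPS* 2021. arXiv:2110.06267.
7. Y. Li, A. Shapiro. Rectangularity and duality of distributionally robust Markov decision processes. arXiv:2308.11139.
8. M. Puterman. *Markov Decision Processes*. Wiley, 1994.
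9. J. Grand-Clément. Robust Markov decision processes: an introduction using convex optimization and game theory. arXiv:2611.06672.
10. A. Ng, D. Harada, S. Russell. Policy invariance under reward transformations. *ICML* 1999.
11. S. Kakade, J. Langford. Approximately optimal approximate reinforcement learning. *ICML* 2002.
12. Q. Wang, S. Xu, C. P. Ho, M. Petrik. Policy gradient for robust Markov decision processes. arXiv:2410.22114.
13. J. B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. *Econometrica* 33, 1965.
14. X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56, 2009.
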